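\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[initials]{amsrefs}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bbP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Super-Rigidity for non-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Furman extended Margulis' Super-Rigidity Theorem to a class of closed subgroups that need not be lattices.
We give a short proof of their theorem, over all local fields.
It rests on one statement about double cosets, which serves for algebraic and for compact subgroups of the target alike.
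\end{abstract}

\maketitle

\section{Introduction}

For a lattice $\Gamma$ in a higher rank semisimple group $S$, Margulis' Super-Rigidity Theorem \cite[Theorem~VII.5.6]{margulis-book}
gives conditions under which a representation of $\Gamma$ is the restriction of a continuous representation of $S$.
Bader and Furman \cite{BF} found a version that requires neither semisimplicity of $S$ nor an invariant measure on $S/\Gamma$.
The purpose of this note is to prove their theorem in a simpler way.
We keep their terminology.

\begin{defn} \label{def:SR}
A closed subgroup $\Gamma$ of a locally compact group $S$ is called SR in $S$ if the following holds.
Whenever $k$ is a local field, ${\bf G}$ is a connected adjoint $k$-simple algebraic $k$-group
and $\delta:\Gamma\to{\bf G}(k)$ is a continuous homomorphism with Zariski dense and unbounded image,
$\delta$ has exactly one extension to a continuous homomorphism $S\to{\bf G}(k)$.
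\end{defn}

\begin{theorem}[{\cite[Theorem~1.2]{BF}}] \label{thm:main}
Let $\Gamma$ be a closed subgroup of a locally compact second countable (lcsc) group $S$,
and let $T_0,T_1,\ldots$ be a finite or infinite sequence of abelian subgroups which generate a dense subgroup of $S$.
Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item any two consecutive groups in the sequence commute,
\item each $T_i$ is ergodic on $S/\Gamma$,
\item the quotient of $S$ by the smallest closed normal subgroup containing $\Gamma$ has trivial abelianization.
\end{enumerate}
Then $\Gamma$ is SR in $S$.
\end{theorem}

For example, if $\Gamma$ is a lattice in $\SL_3(\mathbb{R})$ one may take for the $T_i$ the six root subgroups in their cyclic order.
We prove Theorem~\ref{thm:main} in \S\ref{sec:main}.

The only earlier proof known to us is the one in \cite{BF}.
It constructs initial objects in three categories, those of proper, $T$-proper and $T$-algebraic representations,
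and carries each of them along the sequence $T_0,T_1,\ldots$.
It also draws on the theory developed in \cites{AREA,BF-products,BF-MSR}, and on \cite[Theorem~6.1]{BDL},
an outcome of the study of algebraic actions on spaces of measures.
We keep its guiding idea, which comes from \cite[\S4]{BF-MSR} and descends from the use of centralizers and algebraic hulls in \cites{margulis-book,zimmer-book}:
a minimal equivariant map from $S$ to a coset space of ${\bf G}(k)$, on which $T_i$ acts from the right,
is also equivariant under everything that commutes with $T_i$.

Here this idea is used once rather than three times, and none of the theory just mentioned is needed.
The first category is replaced by a direct computation with eigenfunctions.
The other two are replaced by Theorem~\ref{thm:position}, which says that two equivariant maps to the same coset space are in constant relative position.
What makes a single statement suffice is that compact subgroups have to be considered only when they are Zariski dense, and then their normalizers are compact.
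In \cite{BF} the latter fact is the last step.
Used at the outset, it lets us treat compact and algebraic subgroups together.
Finally, since $k$ is local, a first equivariant map is supplied by an elementary lemma of Furstenberg, whose proof we include.
Beyond textbook material we quote a single result, the classical fact that orbits of algebraic actions are locally closed.

\section{Only constant eigenfunctions} \label{sec:eigen}

From now on $S$, $\Gamma$ and the groups $T_i$ are as in Theorem~\ref{thm:main}.
Maps defined on $S$ are measurable and are identified if they agree Haar almost everywhere.
A formula involving the variable $s\in S$ is asserted for a.e.\ $s$, for each fixed value of the other variables.
After inversion in $S$, the ergodicity of $T_i$ says that a function satisfying $f(\gamma st)=f(s)$ for $\gamma\in\Gamma$ and $t\in T_i$ is constant,
see \cite[\S2.2]{zimmer-book}.

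Recall that for a map $f$ from $S$ to a Polish space the translate $s\mapsto f(st)$ depends continuously on $t\in S$,
for convergence in measure with respect to a probability measure in the Haar class.
In particular, if $f$ is right invariant under all the $T_i$ then it is right invariant under $S$, hence constant.

\begin{theorem}[{cf.\ \cite[Theorem~3.2]{BF}}] \label{thm:eigen}
Let $A$ be an abelian lcsc group and let $f:S\to A$ be left $\Gamma$-invariant.
Suppose that for some $i$ and every $t\in T_i$ the element $f(s)^{-1}f(st)$ is independent of $s$.
Then $f$ is constant.
\end{theorem}

We need a lemma, which will also produce the extension of $\delta$ at the very end.

\begin{lemma}[{cf.\ \cite[Lemma~5.1]{BF-MSR}, \cite[Lemma~3.3]{BF}}] \label{lem:extension}
Let $A$ be an lcsc group, $\alpha:\Gamma\to A$ a homomorphism and $f:S\to A$ a map with $f(\gamma s)=\alpha(\gamma)f(s)$ for $\gamma\in\Gamma$.
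Suppose that $f(s)^{-1}f(st)$ is independent of $s$ for every $t\in\bigcup_i T_i$.
Then $f(s)=\rho(s)a$ for some $a\in A$ and some continuous homomorphism $\rho:S\to A$ extending $\alpha$.
\end{lemma}

\begin{proof}
The elements $t\in S$ for which $f(s)^{-1}f(st)$ is a constant $\theta(t)$ form a subgroup, on which $\theta$ is a homomorphism.
By continuity of translation this subgroup is closed, so it equals $S$, and $\theta$ is continuous.
The map $f(s)\theta(s)^{-1}$ is right $S$-invariant, hence equal to a constant $a$.
Put $\rho(s)=a\theta(s)a^{-1}$.
Then $f(s)=\rho(s)a$, and the equivariance of $f$ reads $\rho|_\Gamma=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $c\in S$ commute with $T_i$.
Replacing $s$ by $st$, where $t\in T_i$, multiplies $f(s)$ and $f(sc)$ by the same element of the abelian group $A$.
Thus $f(s)^{-1}f(sc)$ is invariant under $\Gamma$ and $T_i$, hence constant.
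The hypothesis therefore passes from $T_i$ to its neighbors, and so to every $T_j$.
Lemma~\ref{lem:extension} gives $f(s)=\rho(s)a$ with $\rho$ trivial on $\Gamma$, and by (iii) such a homomorphism is trivial.
\end{proof}

\section{$T$-reductions} \label{sec:reductions}

For the rest of the paper we also fix $k$, ${\bf G}$ and $\delta$ as in Definition~\ref{def:SR}, and write $G={\bf G}(k)$.
The letter $T$ stands for any one of the groups $T_i$.
Topological terms refer to the topology coming from $k$ unless preceded by ``Zariski''.
A Zariski closed subgroup of $G$ is the group of $k$-points of its Zariski closure in ${\bf G}$, which is a $k$-subgroup \cite[AG.14.4]{borel}.
As ${\bf G}$ is adjoint and $k$-simple, and $\delta(\Gamma)$ is Zariski dense, this gives the first of the following two facts.
\begin{itemize}[leftmargin=3em]
\item[(S)] A proper Zariski closed subgroup of $G$ normalized by $\delta(\Gamma)$ is trivial.
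\item[(LC)] If a linear algebraic $k$-group ${\bf L}$ acts on a $k$-variety ${\bf Y}$ and the action is defined over $k$,
then the ${\bf L}(k)$-orbits in ${\bf Y}(k)$ are locally closed.
\end{itemize}
The second is due to Borel and Serre in characteristic zero, see \cite[Theorem~3.1.3]{zimmer-book},
and to Bernstein and Zelevinsky for all non-archimedean $k$ \cite[Appendix]{BZ}.

\begin{defn}
Let $H<G$ be a closed subgroup.
A \emph{$T$-reduction with group $H$} is a map $\phi:S\to G/H$ such that for each $t\in T$ there is $n\in N_G(H)$ with
\[ \phi(\gamma st)=\delta(\gamma)\phi(s)n \qquad (\gamma\in\Gamma). \]
\end{defn}

This is a variant of the coset representations of \cite[\S4]{BF-MSR}.
The coset $nH$ is determined by $t$, and $t\mapsto nH$ is a homomorphism $\theta_\phi:T\to N_G(H)/H$.
We regard the values of $\phi$ as subsets of $G$, and write $\psi\subset\phi$ if $\psi(s)\subset\phi(s)$.
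In that case the group of $\psi$ is contained in the group of $\phi$, with equality only if $\psi=\phi$.
It is immediate that along with $\phi$ the following maps are $T$-reductions:
\begin{itemize}
\item $\phi(s)g$ for $g\in G$, with group $g^{-1}Hg$,
\item $\phi(sc)$ for $c\in S$ commuting with $T$, with group $H$,
\item $\phi(s)\bar H$, with group the Zariski closure $\bar H$ of $H$ in $G$.
\end{itemize}

\begin{theorem} \label{thm:position}
Let $H<G$ be a closed subgroup which is Zariski closed or has a compact normalizer.
For any two $T$-reductions $\phi_1,\phi_2$ with group $H$, the double coset $\phi_1(s)^{-1}\phi_2(s)\in H\backslash G/H$ is independent of $s$.
\end{theorem}

We first record a standard consequence of ergodicity.

\begin{lemma} \label{lem:orbit}
Let an lcsc group $B$ act continuously, with locally closed orbits, on a separable metrizable space $Y$.
Let $f:S\to Y$ satisfy $f(\gamma st)\in Bf(s)$ for $\gamma\in\Gamma$ and $t\in T$.
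Then $f$ takes its values in one orbit $By$, and it is measurable as a map to $B/B_y$, where $B_y$ is the stabilizer of $y$.
\end{lemma}

\begin{proof}
For $U$ in a countable base of $Y$ the set $f^{-1}(BU)$ is null or conull.
So, off a null set, all the orbits $Bf(s)$ have the same closure.
Each is open and dense in this closure, so they coincide.
The continuous bijection $B/B_y\to By$ has a Borel inverse because $B$ is $\sigma$-compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:position}]
We show that the double coset is an eigenfunction; compare \cite[Lemma~4.4]{BF-MSR} and \cite[Lemma~4.5]{BF}.
Take the preimage of $\theta_{\phi_j}(T)$ in $N_G(H)$.
Let $L_j$ be its Zariski closure in $G$ if $H$ is Zariski closed, and its closure otherwise.
As $T$ is abelian, and $H$ is closed in the topology being used, we have $[L_j,L_j]\subset H\subset L_j$.
Let $B=L_1\times L_2$ and its normal subgroup $M=H\times H$ act on $G$ by $(a,b)x=axb^{-1}$.
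Both groups have locally closed orbits, by (LC) in the first case and by compactness in the second.

Lift $\phi_j$ to $f_j:S\to G$ by a Borel section and put $u(s)=f_1(s)^{-1}f_2(s)$.
The double coset in question is the orbit $Mu(s)$.
If $n_j\in L_j$ represents $\theta_{\phi_j}(t)$, then
\begin{equation} \label{eq:eigen}
Mu(\gamma st)=(n_1^{-1},n_2^{-1})\,Mu(s).
\end{equation}
By Lemma~\ref{lem:orbit}, $u$ takes its values in one orbit $Bg\simeq B/B_g$.
The subgroup $MB_g$ of $B$ is the preimage of $Mg$ under the orbit map, so it is locally closed, hence closed.
It contains $[B,B]$.
Thus the set of $M$-orbits in $Bg$ is an abelian lcsc group, $A=B/MB_g$, on which $B$ acts by translations.
By \eqref{eq:eigen}, Theorem~\ref{thm:eigen} applies to the map $s\mapsto Mu(s)\in A$.
\end{proof}

We will also need to intersect reductions.

\begin{lemma} \label{lem:intersection}
Let $\phi_m$ be finitely or countably many $T$-reductions, with groups $H_m$.
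If $\phi(s)=\bigcap_m\phi_m(s)$ is non-empty for a.e.\ $s$, then $\phi$ is a $T$-reduction with group $H=\bigcap_m H_m$.
\end{lemma}

\begin{proof}
The values of $\phi$ are cosets of $H$, and $\phi$ is measurable since $G/H\to\prod_m G/H_m$ is a continuous injection of a $\sigma$-compact space.
Fix $t\in T$ and write $\phi_m(st)=\phi_m(s)n_m$ with $n_m\in N_G(H_m)$.
At one generic point $s_0$ choose $x\in\phi(s_0)$ and $y\in\phi(s_0t)$.
Then $n=x^{-1}y$ lies in $H_mn_m$ for every $m$, so it may replace all the $n_m$.
Hence $n$ normalizes $H$ and $\phi(\gamma st)=\delta(\gamma)\phi(s)n$.
\end{proof}

\section{Existence of $T$-reductions} \label{sec:existence}

The constant map to $G/G$ is always a $T$-reduction.
In this section we find a smaller one by the classical amenability argument, cf.\ \cite[\S5.1]{zimmer-book}.

\begin{theorem} \label{thm:existence}
There is a $T$-reduction whose group is compact or is not Zariski dense.
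\end{theorem}

The group $G$ is Zariski dense in ${\bf G}$, so it is not solvable.
A faithful $k$-representation of ${\bf G}$ therefore has a composition factor $V$ on which $G$ does not act by scalars.
We fix this irreducible $k$-representation.
The homomorphism $G\to\PGL(V)$ is injective by (S).
Its image is locally closed by (LC), hence closed, so by the open mapping theorem we may view $G$ as a closed subgroup of $\PGL(V)$.
Let $P$ be the compact metrizable space of probability measures on $\bbP(V)$,
and let $P_0\subset P$ consist of those that vanish on every proper projective subspace.
Both parts of the next lemma go back to Furstenberg \cites{furstenberg-products,furstenberg-density}.

\begin{lemma} \label{lem:furstenberg}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item If $g_m\in G$, and $\mu_m\to\mu$ and $g_m\mu_m\to\nu$ in $P_0$, then the sequence $g_m$ is bounded.
In particular the $G$-orbits in $P_0$ are closed in $P_0$, and the stabilizer of a non-empty compact subset of $P_0$ is compact.
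\item The set $P_0$ is Borel, and there is a Borel $G$-map
\[ p:P\setminus P_0\to\bigsqcup_{d,r\geq 1}\bbP(\Sym^r\Lambda^dV) \]
none of whose values has a Zariski dense stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, along a subsequence, $g_m$ converges in $\bbP(\End V)$ to the class of a non-invertible $q\neq 0$.
Then $g_m\to q$ uniformly on compact subsets of $\bbP(V)\setminus\bbP(\ker q)$, which is an open set of full $\mu$-measure.
Hence $\nu=q_*\mu$.
This measure lives on $\bbP(qV)$, contrary to $\nu\in P_0$.

(b) Given $\mu\notin P_0$, let $d$ be the least dimension of a subspace $E\subset V$ with $\mu(\bbP(E))>0$, so that $0<d<\dim V$.
Distinct subspaces of dimension $d$ meet in null sets, so their masses have sum at most $1$.
Hence there is a largest mass, attained by finitely many subspaces $E_1,\ldots,E_r$.
Let $p(\mu)$ be the product of the lines $\Lambda^dE_j$ in $\Sym^r\Lambda^dV$.
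Both $P_0$ and $p$ are Borel, because the maximum of $\mu(\bbP(E))$ over a compact subset of a Grassmannian is upper semicontinuous in $\mu$.
By unique factorization the stabilizer of $p(\mu)$ permutes the $E_j$, so it has a finite index subgroup preserving $E_1$.
As ${\bf G}$ is connected and $V$ is irreducible, this stabilizer is not Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The maps $\mu:S\to P$ with $\mu(\gamma s)=\delta(\gamma)\mu(s)$ for $\gamma\in\Gamma$
form a weak$^*$ compact convex subset of the dual of $L^1(S,C(\bbP(V)))$.
A Borel section of $S\to\Gamma\backslash S$ shows that this set is not empty.
Right translations by $T$ act on it as commuting continuous affine maps, so by the Markov--Kakutani theorem they have a common fixed point $\mu$.
Compose $\mu$ with the $G$-map
\[ P\to Y=P_0\sqcup\bigsqcup_{d,r\geq 1}\bbP(\Sym^r\Lambda^dV) \]
which is the identity on $P_0$ and $p$ elsewhere.
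The $G$-orbits in $Y$ are locally closed by Lemma~\ref{lem:furstenberg}(a) and (LC).
Lemma~\ref{lem:orbit} yields $\phi:S\to G/G_y$ with $\phi(\gamma st)=\delta(\gamma)\phi(s)$, where $y$ lies in $P_0$ or in the image of $p$.
In the first case $G_y$ is compact, and in the second it is not Zariski dense.
\end{proof}

The same lemma accounts for normalizers.

\begin{lemma}[{cf.\ \cite[Lemma~8.1]{BF}}] \label{lem:normalizer}
A Zariski dense compact subgroup $K<G$ has a compact normalizer.
\end{lemma}

\begin{proof}
The $K$-invariant measures form a non-empty compact subset of $P$ which is preserved by the closed subgroup $N_G(K)$.
This subset lies in $P_0$ by Lemma~\ref{lem:furstenberg}(b), so Lemma~\ref{lem:furstenberg}(a) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

We begin with uniqueness.
Two continuous homomorphisms $\rho_1,\rho_2:S\to G$ extending $\delta$ are $T_0$-reductions with trivial group.
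By Theorem~\ref{thm:position} the continuous map $\rho_1(s)^{-1}\rho_2(s)$ is constant, and its value at the identity is $e$.

For existence we choose a class of reductions to work in.
\begin{itemize}[leftmargin=3em]
\item[(Z)] If for some $i$ there is a $T_i$-reduction whose group is not Zariski dense,
call a reduction \emph{admissible} when its group is a proper Zariski closed subgroup of $G$.
\item[(K)] Otherwise, call a reduction \emph{admissible} when its group is compact.
\end{itemize}
An admissible $T_i$-reduction exists for some $i$: in case (Z) pass to the Zariski closure, and in case (K) use Theorem~\ref{thm:existence}.
In case (K) the group of every admissible reduction is Zariski dense, so it has a compact normalizer by Lemma~\ref{lem:normalizer}.
Thus in both cases Theorem~\ref{thm:position} applies to all admissible reductions.
Call an admissible $T$-reduction \emph{minimal} if it contains no other admissible $T$-reduction.

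\medskip
\noindent\emph{Step 1. Every admissible $T$-reduction $\phi_0$ contains a minimal one.}

In case (Z) this is the descending chain condition.
In case (K) let $U_1,U_2,\ldots$ be a base of the topology of $G$.
Successively choose an admissible $T$-reduction $\phi_m\subset\phi_{m-1}$ whose group misses $U_m$, or put $\phi_m=\phi_{m-1}$ if there is none.
By compactness and Lemma~\ref{lem:intersection}, $\phi=\bigcap_m\phi_m$ is an admissible $T$-reduction.
If it properly contained another one, $\psi$, then some $U_m$ would meet the group of $\phi$ and miss the group of $\psi$.
But then $\psi$ was available at stage $m$, so the group of $\phi_m\supset\phi$ misses $U_m$, a contradiction.

\medskip
\noindent\emph{Step 2. If $\phi$ is a minimal $T$-reduction with group $H$, and $c\in S$ commutes with $T$, then $\phi(sc)=\phi(s)g$ for some $g\in N_G(H)$.}

By Theorem~\ref{thm:position} there is $g\in G$ such that
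\begin{equation} \label{eq:position}
\phi(s)^{-1}\phi(sc)=HgH.
\end{equation}
So $\phi(s)\cap\phi(sc)g^{-1}$ is non-empty.
By Lemma~\ref{lem:intersection} it is an admissible $T$-reduction with group $H\cap gHg^{-1}$, and minimality gives $H\subset gHg^{-1}$.
Inverting \eqref{eq:position} and substituting $sc^{-1}$ for $s$, we get the same equation for $c^{-1}$ and $g^{-1}$.
Hence also $H\subset g^{-1}Hg$.
Thus $g$ normalizes $H$, and \eqref{eq:position} becomes $\phi(sc)=\phi(s)g$.

\medskip
\noindent\emph{Step 3. A minimal $T_i$-reduction $\phi$ is a minimal $T_j$-reduction for every $j$.}

It suffices to treat $j=i\pm1$.
By Step 2, $\phi$ is a $T_j$-reduction, and by Step 1 it contains a minimal $T_j$-reduction $\psi$.
By Step 2 again $\psi$ is a $T_i$-reduction, so $\psi=\phi$.

\medskip
We now have one admissible $\phi:S\to G/H$ which is a $T_j$-reduction for all $j$.
The map $s\mapsto\phi(s)N_G(H)\in G/N_G(H)$ is right invariant under every $T_j$, so it is a constant $gN_G(H)$.
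By $\Gamma$-equivariance,
\[ \delta(\Gamma)\subset gN_G(H)g^{-1}. \]
In case (K) the group on the right is compact, which is impossible since $\delta(\Gamma)$ is unbounded.
So we are in case (Z), and $gHg^{-1}$ is trivial by (S).
Therefore $\phi$ is a map $S\to G$ such that $\phi(\gamma s)=\delta(\gamma)\phi(s)$ and $\phi(s)^{-1}\phi(st)$ is independent of $s$ for every $t\in\bigcup_jT_j$.
By Lemma~\ref{lem:extension}, $\delta$ extends to a continuous homomorphism $S\to G$.
\qed

\end{document}
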